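# A short proof of the halfspace M-depth formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daouia and Paindaveine showed that the depth generated by M-quantile halfspaces is obtained from Tukey's depth by replacing quantile outlyingness with M-quantile outlyingness. We prove this from the definitions with one application of monotone convergence. The proof covers every loss and distribution they allow, and does not need the loss to be symmetric. The same argument, together with Fubini's theorem, gives all six parts of the univariate theorem on which their proof rests. We also give a short proof of their great-circle monotonicity theorem for expectile depth.

## 1. The theorem

Let $\rho:\mathbb R\to[0,\infty)$ be convex, with $\rho(t)=0$ exactly when $t=0$. Let $\psi$ be its left derivative. Call a real random variable $Y$ *admissible* if it is not almost surely constant and
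$$M(x):=\mathbb E|\psi(Y-x)|<\infty\qquad\text{for all }x\in\mathbb R.$$
Since $\psi$ can vanish only at $0$, we have $M(x)>0$. For $\alpha\in(0,1)$, define
$$G_Y(x)=\frac{\mathbb E\big[|\psi(Y-x)|\,\mathbf 1\{Y\le x\}\big]}{M(x)}\in[0,1],\qquad \theta_\alpha(Y)=\inf\{x:G_Y(x)\ge\alpha\}.$$
The number $\theta_\alpha(Y)$ is the *M-quantile* of order $\alpha$. It is the usual quantile when $\rho(t)=|t|$ and the expectile when $\rho(t)=t^2$.

Let $Z$ be a random vector in $\mathbb R^d$ such that $u'Z$ is admissible for every unit vector $u$. Its *M-quantile regions* and *halfspace M-depth* are
$$R_\alpha=\bigcap_{\|u\|=1}\{z:u'z\ge\theta_\alpha(u'Z)\},\qquad MD(z)=\sup\{\alpha\in(0,1):z\in R_\alpha\},$$
with $\sup\emptyset=0$.

These are the definitions and hypotheses of Daouia and Paindaveine [DP], except that they also require $\rho$ to be even. The following is the result that they highlight in their abstract and call a key result in their introduction.

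**Theorem 1** ([DP, Theorem 4.4, together with Theorem 4.1]). *For every $z\in\mathbb R^d$,*
$$MD(z)=\inf_{\|u\|=1}\frac{\mathbb E\big[|\psi(u'(Z-z))|\,\mathbf 1\{u'(Z-z)\le0\}\big]}{\mathbb E|\psi(u'(Z-z))|}.$$
*Moreover, $R_\alpha=\{z:MD(z)\ge\alpha\}$ for every $\alpha\in(0,1)$.*

## 2. Earlier proofs, and what is new

**Special losses.** For $\rho(t)=|t|$, Theorem 1 is the classical description of Tukey depth regions by directional quantiles; see Kong and Mizera [KM]. For $\rho(t)=t^2$, Giorgi and McNeil [GM, §3.1] obtained the description of the regions from Jones's theorem [J] that expectiles are quantiles of another distribution. Cascos and Ochoa [CO] develop this case further. Jones also treats some other losses, but his hypotheses exclude the absolute and Huber losses.

**General losses.** The only proof I know in full generality is that of [DP]. Its last step is short, but it depends on their Theorem 2.1(iv), which says that $G_Y$ is a distribution function. They establish this by analysing the ratio $G_Y$ in four steps:

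1. They write it as $(H_2+\delta F)/(H_1+H_2+\delta)$, where $F$ is the distribution function of $Y$, $\delta=-\psi(0)$, and $H_1,H_2$ are auxiliary integrals.
2. They prove monotonicity through a three-term algebraic identity for its increments.
3. They compute its two tail limits.
4. They prove right-continuity by expanding $H_1$ and $H_2$ as infinite series over the jumps of $\psi$, and applying a separate limit lemma term by term.

Step 4 lists the positive jump points in an increasing sequence, which is not always possible. For example, take $\rho(t)=\sum_k2^{-k}(|t|-q_k)^+$, where $(q_k)$ enumerates $\mathbb Q\cap[0,1]$. Then $\psi$ jumps at every $q_k$.

**What is new.** The contribution of this note is the proofs.

- Section 3 replaces all four steps by one identity and monotone convergence. It proves Theorem 1 without first showing that $G_Y$ is a distribution function. Atoms of $Y$ and jumps of $\psi$ need no separate treatment.
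- Section 4 deduces the whole of [DP, Theorem 2.1] from the same identity. In particular, it shows that $\theta_\alpha$ minimizes the asymmetric loss, so no work is hidden in the definition of M-quantiles.
- Section 5 replaces the other long proof in [DP], that of their Theorem 5.4, by a one-variable convexity argument.

The underlying device, using the monotonicity of an expected score, is classical in M-estimation (Huber [H]). Bellini, Klar, Müller and Rosazza Gianin [BKMR] characterize generalized quantiles by one-sided first-order conditions. Wagner and Uryasev [WU] clear the same denominator as we do, in the quadratic case.

My comparison is with the arXiv text of [DP]. I have seen only the abstracts of its later working-paper versions [DP2].

No result from any of these papers is used below. Sections 3 and 4 use only the standard theorems of integration and one textbook fact: the left derivative of a finite convex function on $\mathbb R$ is nondecreasing and left-continuous, and the function is an indefinite integral of it.

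## 3. Proof of Theorem 1

Convexity and $\rho(0)=0$ give $t\psi(t)\ge\rho(t)>0$ for $t\neq0$. So $\psi(t)$ has the sign of $t$ for $t\ne0$, and $\psi(0)\le0$ by left-continuity. For $\alpha\in(0,1)$, put
$$\psi_\alpha(t):=\big(\alpha-\mathbf 1\{t\le0\}\big)|\psi(t)|=\begin{cases}(1-\alpha)\psi(t),&t\le0,\\ \alpha\,\psi(t),&t>0.\end{cases}$$
Like $\psi$, this function is nondecreasing, is left-continuous, and has the sign of $t$ for $t\ne0$.

**Lemma.** *If $Y$ is admissible, then $\theta_\alpha(Y)$ is finite, and*
$$x\ge\theta_\alpha(Y)\iff G_Y(x)\ge\alpha. \tag{1}$$

*Proof.* Clearing the denominator of $G_Y$ gives
$$L(x):=M(x)\big(G_Y(x)-\alpha\big)=\mathbb E\big[-\psi_\alpha(Y-x)\big]. \tag{2}$$
As a function of $x$, the integrand is nondecreasing and right-continuous. Its limit at $-\infty$ is the negative constant $-\psi_\alpha(+\infty)$, and its limit at $+\infty$ is the positive constant $-\psi_\alpha(-\infty)$. These limits may be infinite.

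The integrand is integrable for each $x$, so monotone convergence passes all these properties to $L$. Hence $\{G_Y\ge\alpha\}=\{L\ge0\}$ is a half-line $[\theta,\infty)$ with $\theta\in\mathbb R$. By definition, $\theta=\theta_\alpha(Y)$. ∎

*Proof of Theorem 1.* The infimum in the theorem is $D(z):=\inf_{\|u\|=1}G_{u'Z}(u'z)\in[0,1]$. By (1),
$$z\in R_\alpha\iff G_{u'Z}(u'z)\ge\alpha\ \text{ for all unit }u\iff D(z)\ge\alpha .$$
Thus $MD(z)=\sup\{\alpha\in(0,1):\alpha\le D(z)\}=D(z)$, and $R_\alpha=\{MD\ge\alpha\}$. ∎

## 4. The univariate theorem

Fix an admissible $Y$ and $\alpha\in(0,1)$. Write $G=G_Y$ and $\theta_\alpha=\theta_\alpha(Y)$, and let
$$\rho_\alpha(t)=\big((1-\alpha)\mathbf 1\{t<0\}+\alpha\mathbf 1\{t>0\}\big)\rho(t),\qquad O(x)=\mathbb E\big[\rho_\alpha(Y-x)-\rho_\alpha(Y)\big].$$

**Theorem 2** ([DP, Theorem 2.1]).

(i) *$O$ is well defined and continuous, and has left and right derivatives everywhere.*

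(ii) *$O'_-\le O'_+$.*

(iii) *$O'_+(x)$ has the same sign as $G(x)-\alpha$.*

(iv) *$G$ is a distribution function.*

(v) *$\theta_\alpha$ minimizes $O$, and is its smallest minimizer.*

(vi) *If $\psi$ is continuous or $Y$ has no atoms, then $G$ is continuous and $G(\theta_\alpha)=\alpha$.*

*Proof.* By monotonicity of $\psi$,
$$|\psi_\alpha(Y-s)|\le|\psi(Y-s)|\le|\psi(Y-a)|+|\psi(Y-b)|\qquad(a\le s\le b), \tag{3}$$
and the right side is integrable. Since $\rho_\alpha(t)=\int_0^t\psi_\alpha$, we have
$$\rho_\alpha(Y-x)-\rho_\alpha(Y)=-\int_0^x\psi_\alpha(Y-s)\,ds.$$
By (3) and Fubini's theorem, this variable is integrable and
$$O(x)=\int_0^xL(s)\,ds .$$
As $L$ is nondecreasing and right-continuous,
$$O'_-(x)=L(x-)\le L(x)=O'_+(x).$$
With (2), this proves (i), (ii) and (iii). Part (v) follows because $L<0$ on $(-\infty,\theta_\alpha)$ and $L\ge0$ on $[\theta_\alpha,\infty)$.

For (iv), let $U$ be uniform on $(0,1)$. The map $\beta\mapsto\theta_\beta$ is finite and nondecreasing, so $\theta_U$ is a real random variable. By (1),
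$$\mathbb P(\theta_U\le x)=\mathbb P(U\le G(x))=G(x).$$

For (vi), fix $x$. Since $\psi$ has at most countably many jumps, either hypothesis makes $Y-x$ almost surely a continuity point of $\psi$. It is then also a continuity point of $|\psi|$ and of $\psi_\alpha=\alpha\max(\psi,0)+(1-\alpha)\min(\psi,0)$. By (3) and dominated convergence, $L$ and $M$ are continuous at $x$, and so is $G=\alpha+L/M$. Finally, $G<\alpha$ to the left of $\theta_\alpha$ and $G(\theta_\alpha)\ge\alpha$, so $G(\theta_\alpha)=\alpha$. ∎

## 5. Monotonicity along great circles

Now take $\rho(t)=t^2$ and $d\ge2$. The hypotheses on $Z$ then say that $\mathbb E\|Z\|<\infty$ and that no hyperplane has probability one. Fix $z\in\mathbb R^d$ and put $X=Z-z$. The function minimized in Theorem 1 is
$$e(u)=\frac{\mathbb E\big[|u'X|\,\mathbf 1\{u'X\le0\}\big]}{\mathbb E|u'X|}.$$

**Theorem 3.** *Let $C$ be the unit circle of a two-dimensional subspace $V$, and let $u_0$ minimize $e$ on $C$. Let $(u_t)_{0\le t\le\pi}$ be either unit-speed arc of $C$ from $u_0$ to $-u_0$.*

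(a) *There are $0\le t_a\le t_b\le\pi$ such that the continuous function $t\mapsto e(u_t)$ is constant on $[0,t_a]$ and on $[t_b,\pi]$, and has strictly positive left and right derivatives on $(t_a,t_b)$. In particular, it is strictly increasing on $[t_a,t_b]$.*

(b) *Suppose also that $\mathbb P(u'X=0,\ X\ne0)=0$ for every unit vector $u$. Then $t\mapsto e(u_t)$ is differentiable. Moreover, if $X_V$ is the orthogonal projection of $X$ onto $V$ and $\lambda=e(u_0)$, then*
$$(1-\lambda)\,\mathbb E\big[X_V\mathbf 1\{u_0'X\le0\}\big]+\lambda\,\mathbb E\big[X_V\mathbf 1\{u_0'X\ge0\}\big]=0. \tag{4}$$

Theorem 5.4 of [DP] gives this monotonicity under the hypothesis of (b) and the further assumption $MD(z)>0$. Its proof follows the polar angles of two truncated mean vectors through a case analysis. Part (a) needs neither assumption. It therefore includes the sample case, conjectured in [DP, §8], though I do not claim priority for that extension.

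The proof below normalizes the linear part of a ratio, a standard device in fractional programming. Related reductions are known for the Omega ratio $(1-e)/e$; see [WU] and the references there.

*Proof.* Put $m=\mathbb EX$ and $N(u)=\mathbb E|u'X|$. Then $N$ is a norm, and
$$e(u)=\frac12-\frac{u'm}{2N(u)}. \tag{5}$$

(a) If $m\perp V$, then $e=1/2$ on $C$, and we take $t_a=t_b=\pi$. Otherwise choose an orthonormal basis $v,w$ of $V$ with $c:=v'm>0$ and $w'm=0$. Put $p(s)=v\cos s+w\sin s$, choosing the sign of $w$ so that $u_t=p(s_0+t)$ for some $s_0$. By (5),
$$\gamma(s):=e(p(s))=\frac12-\frac{c\cos s}{2N(p(s))}.$$
This gives $\gamma(s+\pi)=1-\gamma(s)$. Since $N$ is continuous, it also gives $\gamma'(\pi/2)=c/(2N(w))>0$. For $|s|<\pi/2$, homogeneity of $N$ gives
$$\gamma(s)=\frac12-\frac{c}{2\,n(\tan s)},\qquad n(x):=N(v+xw).$$

The function $n$ is positive and convex, and tends to infinity as $|x|\to\infty$. Its minimizers therefore form an interval $[\tan a,\tan b]$, with $-\pi/2<a\le b<\pi/2$. Both its one-sided derivatives are strictly negative to the left of this interval and strictly positive to the right.

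Hence $\gamma$ is constant on $[a,b]$, and its one-sided derivatives are negative on $(-\pi/2,a)$ and positive on $(b,\pi/2)$. Using $\gamma(s+\pi)=1-\gamma(s)$ and $\gamma'(\pi/2)>0$, we see that they are positive on all of $(b,a+\pi)$, and that $\gamma$ is constant on $[a+\pi,b+\pi]$.

Since $\gamma<1/2$ exactly where $\cos s>0$, the minimizers of $\gamma$ are the points of $[a,b]$ modulo $2\pi$. So we may take $s_0\in[a,b]$. Then $t_a=b-s_0$ and $t_b=a+\pi-s_0$ have the required properties.

(b) By dominated convergence, with dominating variable $\|X\|$, the norm $N$ is differentiable at every $u\ne0$, with gradient $\mathbb E[X\operatorname{sign}(u'X)]$. So $e$ is differentiable by (5).

The function
$$u\mapsto(1-2\lambda)N(u)-u'm=2N(u)\big(e(u)-\lambda\big)$$
is nonnegative on $V\setminus\{0\}$ and vanishes at $u_0$. Its gradient along $V$ therefore vanishes at $u_0$:
$$\mathbb E\big[X_V\big((1-2\lambda)\operatorname{sign}(u_0'X)-1\big)\big]=0.$$
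Since $X=0$ almost surely on $\{u_0'X=0\}$, dividing by $-2$ gives (4). ∎

**Remark.** Identity (4) is a corrected form of the last sentence of [DP, Theorem 5.4]. As printed, that sentence places $z$ on the segment between $\mathbb E[Z\mathbf 1\{u_0'X\le0\}]$ and $\mathbb E[Z\mathbf 1\{u_0'X\ge0\}]$. For $d=2$ and $z=0$, this follows from (4). In general, both centring and projection are needed.

To see this, let $Z$ be normal with mean $\mu$ and identity covariance, where $\mu-z\perp V$. Every $u_0\in C$ is then a minimizer, and the two printed endpoints are $\mu/2\pm u_0/\sqrt{2\pi}$. Their segment misses $z$ when $z=\mu$ and $\|\mu\|=1$. It also misses $z$ when $d=3$, $z=0$ and $0\ne\mu\perp V$.

If $u_0$ minimizes $e$ over the whole sphere, the proof of (b) applies with $\mathbb R^d$ in place of $V$, and no projection is needed.
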